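\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
{\theorembodyfont{\rmfamily}\newtheorem{rmk}[definition]{Remark}}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\em Proof:} }{\hfill q.e.d.\medskip}

\newcommand{\BT}{\mathbb{T}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\mathrm{id}}

\title{\textsc{Why are strange nonchaotic attractors sensitive?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

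\begin{abstract}
  We give short, self-contained proofs of the results of Glendinning,
  J\"ager and Keller on sensitive dependence in quasiperiodically forced
  maps, both on the attractor and on the full phase space. On the
  attractor, everything follows from one application of the pigeonhole
  principle to the iterates of the map. The argument also shows that the
  sensitivity constant of a pinched attractor is at least half the diameter
  of its largest fiber, and an example shows that this bound is optimal.
\end{abstract}

\section{Introduction}

A strange nonchaotic attractor (SNA) attracts nearby orbits along the fibers
of a skew product, and yet is not a continuous graph over the base. The
first examples, due to Herman \cite{H} and to Grebogi {\em et al}
\cite{GOPY}, are quasiperiodically forced maps. These are continuous maps
\begin{equation}\label{qp}
  f:\BT\times M\to\BT\times M\ ,\qquad
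  f(\theta,\xi)=(\theta+\om,f_\theta(\xi))\ ,
\end{equation}
where $\BT=\BR/\BZ$, $\om$ is irrational and $M$ is a metric space.
Glendinning, J\"ager and Keller \cite{GJK} proved that such attractors
depend sensitively on initial conditions, in spite of the contraction in the
fibers. The purpose of this paper is to prove this more simply. We use the
following quantitative form of the definition (see \cite{KR} for this and
related quantities).

\begin{definition}
  The \emph{sensitivity constant} of a map $g$ of a metric space $X$ is
  \[
    s(g):=\inf_U\ \sup_{n\geq0}\ \diam g^n(U)\ ,
  \]
  where $U$ runs over the nonempty open subsets of $X$. The map is
  \emph{sensitive} if $s(g)>0$.
\end{definition}

By the triangle inequality, this agrees with the usual pointwise definition.
A point is \emph{Lyapunov stable} if the iterates of $g$ are equicontinuous
there. Clearly the existence of such a point forces $s(g)=0$.

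As in \cite{GJK}, all that is assumed of the attractor $\A$ is that it is
compact, invariant and transitive, and is the support of an invariant
probability measure. It is \emph{pinched} if one of its fibers is a single
point. The principal result of \cite{GJK} reads as follows.
\begin{quote}
  \textit{For a pinched attractor $\A$ the following are equivalent:
  $f|_\A$ is not sensitive; $f|_\A$ has a Lyapunov stable point; $\A$ is the
  graph of a continuous function. In particular, pinched SNAs are
  sensitive.}
\end{quote}
We obtain it from a more precise statement, Proposition~\ref{prop:pinched}.
\begin{quote}
  \textit{If $\A$ is pinched and $\Delta$ is the largest diameter of a fiber
  of $\A$, then $\Delta/2\leq s(f|_\A)\leq\Delta$.}
\end{quote}

The proof in \cite{GJK} passes through the theorem of Glasner and Weiss
\cite{GW}. It first finds a Lyapunov stable point, then establishes uniform
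rigidity and bounded gaps for return times, and deduces equicontinuity from
these. We need none of these steps. Instead, we show in section two that
finitely many iterates approximate all the others uniformly, up to any error
larger than the sensitivity constant. Finitely many continuous maps cannot
enlarge the tiny fibers near a pinched one by much. Hence no iterate can do
so by more than twice that error, and this is the whole proof.

The same lemma handles the other attractors considered in \cite{GJK}, those
of forced monotone interval maps and forced circle homeomorphisms. If
$s(f|_\A)=0$, the iterates are dense in a compact group which acts
transitively on $\A$, so all points of $\A$ sit in their fibers in the same
way. In the circle case, one gap in one fiber then produces a gap on either
side of every point, and the fibers are finite. This observation replaces the
longest proof in \cite{GJK}, a semicontinuity analysis of the ordered sizes of
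the gaps. The details are in section three.

Section four concerns the full phase space. For circle fibers, \cite{GJK}
has two propositions, which rest on an external transitivity theorem and on
an external description of the fibers with one-sided bounded deviations. We
derive both from a single oscillation estimate, with the largest possible
sensitivity constant. For interval fibers we keep the idea of \cite{GJK} and
shorten its execution. This covers all the general sensitivity results of
that paper; we do not revisit its description of a particular map with
two-dimensional fibers. In section five we apply the results to the example
of Grebogi {\em et al}, and show that the factor $1/2$ above cannot be
improved.

Several ingredients have a history. The use of recurrence for an invariant
measure, and the passage from an estimate along one dense orbit to a uniform
one, come from \cite{GW}; see also \cite{AAB}. The identification of
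equicontinuous transitive systems with group rotations is classical
\cite{HN}. The argument closest to our Lemma~\ref{lem:net} is Polo's second
proof of the Glasner--Weiss theorem \cite[Section 3]{P}. It packs balls for
the metric $\sup_n d(g^nx,g^ny)$ into the set of equicontinuity points, and
uses ergodicity, invertibility and the structure theory of almost
equicontinuous systems. Counting iterates rather than points removes these
requirements, and works at each fixed scale. The short proof of sensitivity in
\cite{IP} assumes non-minimality and dense minimal points, which is never the
case for a pinched set, since such a set contains only one minimal set. For
\emph{minimal} pinched sets, the equality $s(f|_\A)=\Delta$ follows from the
description of sensitive sets by Huang, Lu and Ye \cite{HLY}. Finally, a
relation between Lyapunov stability and bounded deviations for non-wandering
torus homeomorphisms appears in \cite{J}.

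\textit{Notation:} Forced maps are called $f$, and maps of a general compact
metric space are called $g$. Products carry the maximum metric, $\pi$ is the
projection to the base, and $f^n(\theta,\xi)=(\theta+n\om,f^n_\theta(\xi))$.
Orbits are forward orbits, and $\BN$ contains $0$. Results of \cite{GJK} are
numbered as in its arXiv version.

\section{Sensitivity and compactness}

Let $g$ be a continuous map of a compact metric space $(X,d)$. Suppose that
$g$ has a dense orbit, and preserves a Borel probability measure $\mu$ which
is positive on nonempty open sets. Then $g$ is onto, because $g(X)$ is closed
and has full measure. So if $x$ has a dense orbit then so does $gx$, and the
points with dense orbit are dense. We give the space $C(X,X)$ of continuous
maps the complete metric $D(h,h'):=\max_x d(hx,h'x)$.

\begin{lemma}\label{lem:net}
  For each $\e>s(g)$ there is a finite set $E\subset\BN$ such that every
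  $n\in\BN$ satisfies $D(g^n,g^m)\leq\e$ for some $m\in E$.
\end{lemma}
\begin{proof}
  Choose a nonempty open set $U$ with $\diam g^k(U)\leq\e$ for all $k$. The
  sets $g^{-n}U$ all have the same positive measure, so there is a maximal
  pairwise disjoint family $(g^{-m}U)_{m\in E}$, and it is finite. Given $n$,
  the open set $g^{-n}U\cap g^{-m}U$ is nonempty for some $m\in E$. It
  therefore contains a point $z$ with dense orbit. Since $g^nz$ and $g^mz$
  both lie in $U$,
  \[
    d\big(g^n(g^kz),g^m(g^kz)\big)\ \leq\ \diam g^k(U)\ \leq\ \e
    \qquad\text{for all }k\in\BN\ .
  \]
  The points $g^kz$ are dense, so $D(g^n,g^m)\leq\e$.
\end{proof}

\noindent
Nothing else is needed for pinched attractors. For the others we use the
following consequence, which is the Glasner--Weiss theorem in its
group-theoretic form.

\begin{prop}\label{prop:group}
  If $g$ is not sensitive, then the closure $G$ of $\{g^n:n\in\BN\}$ in
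  $C(X,X)$ is a compact abelian group of homeomorphisms. For each $x\in X$,
  the map $h\mapsto hx$ is a homeomorphism from $G$ onto $X$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:net}, $G$ is totally bounded and hence compact. Passing
  to limits, we see that it is a commutative semigroup of surjections. Let
  $h\in G$. By compactness there are $m<n$ for which
  $D(h^m,h^n)=D(\id,h^{n-m})$ is as small as we like. So the closed set $hG$
  contains $\id$, and $G$ is a group.

  If $z$ has a dense orbit under $g$, then $Gz$ is compact and dense, so $G$
  acts transitively. By commutativity, an element which fixes one point
  then fixes all points. Thus $h\mapsto hx$ is a continuous bijection between
  compact metric spaces.
\end{proof}

\section{Sensitivity on the attractor}

Let $f$ be as in \eqref{qp}. Throughout this section we suppose that
\begin{align}
  &\triangleright\quad\text{$\A\subseteq\BT\times M$ is compact and
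    $f(\A)\subseteq\A$,}\label{a1}\\
  &\triangleright\quad\text{$f|_\A$ has a dense orbit,}\label{a2}\\
  &\triangleright\quad\text{$\A$ is the support of an invariant probability
    measure.}\label{a3}
\end{align}
These conditions hold for any compact support of an ergodic invariant
probability measure, and so for SNAs in the sense of
\cite[Remark 3.1]{GJK}. Write $\A_\theta:=\A\cap\pi^{-1}(\theta)$ and
$\Delta:=\sup_\theta\diam\A_\theta$. As the rotation is minimal, no fiber is
empty. As $f|_\A$ is onto, $f^n(\A_\theta)=\A_{\theta+n\om}$.

\begin{prop}\label{prop:pinched}
  If $\A$ is pinched, then $\Delta/2\leq s(f|_\A)\leq\Delta$.
\end{prop}
\begin{proof}
  Let $\e>s(f|_\A)$ and $\eta>0$, and take $E$ from Lemma~\ref{lem:net}. By
  compactness, the fibers near a pinched one have arbitrarily small diameter.
  Since $E$ is finite, there is thus an open interval $I$ such that
  $\diam f^m(\A_\theta)\leq\eta$ for all $\theta\in I$ and $m\in E$. Hence
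  \[
    \diam\A_{\theta+n\om}\ =\ \diam f^n(\A_\theta)\ \leq\ \eta+2\e
    \qquad\text{for all }\theta\in I,\ n\in\BN\ .
  \]
  The intervals $I+n\om$ cover $\BT$, so $\Delta\leq\eta+2\e$. This gives the
  lower bound.

  For the upper bound, compactness provides $\delta>0$ such that
  $d(x,y)\leq\Delta+\eta$ whenever $x,y\in\A$ and $d(\pi x,\pi y)<\delta$.
  The latter condition is preserved by $f$.
\end{proof}

\begin{cor}[{\cite[Section 1 and Corollary 3.3]{GJK}}]\label{cor:pinched}
  If $\A$ is pinched, the following are equivalent:
  \begin{enumerate}
  \item $f|_\A$ has a Lyapunov stable point;
  \item $f|_\A$ is not sensitive;
  \item $\A$ is the graph of a continuous function.
  \end{enumerate}
\end{cor}
\begin{proof}
  The first statement implies the second. The second gives $\Delta=0$, so
  $\A$ is a graph, and a function with compact graph is continuous. The third
  makes $f|_\A$ conjugate to the rotation, so that every point is Lyapunov
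  stable.
\end{proof}

\noindent
We now drop the assumption that $\A$ is pinched. If $f|_\A$ is not sensitive,
let $G$ be the group given by Proposition~\ref{prop:group}. Each $h\in G$ is
a limit of iterates, so it sends fibers into fibers, and the same is true of
$h^{-1}$. Therefore \emph{each $h\in G$ maps every fiber of $\A$ bijectively
onto a fiber of $\A$}.

\begin{prop}[{\cite[Corollary 3.4]{GJK}}]\label{prop:interval}
  Let $M$ be an interval and let the fiber maps be non-decreasing. If
  $f|_\A$ is not sensitive, then $\A$ is the graph of a continuous function.
\end{prop}
\begin{proof}
  Each $h\in G$ is non-decreasing on fibers, so it maps the highest point of
  a fiber to the highest point of a fiber. As $G$ acts transitively, every
  point of $\A$ is the highest in its fiber.
\end{proof}

\begin{prop}[{\cite[Proposition 3.5]{GJK}}]\label{prop:circle}
  Let $M=\BT$, let the fiber maps be orientation preserving homeomorphisms,
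  and let $\A\neq\BT^2$. If $f|_\A$ is not sensitive, then $\pi:\A\to\BT$ is
  a finite covering. Thus $\A$ consists of finitely many disjoint closed
  curves, and $f$ permutes them cyclically.
\end{prop}
\begin{proof}
  Say that $y\in\A$ \emph{follows} $x\in\A$ if they are distinct points of
  one fiber and the positively oriented open arc from $x$ to $y$ misses
  $\A$. The cyclic order of three distinct points is unchanged by small
  perturbations. So each $h\in G$, being an injective limit of iterates,
  preserves the cyclic order in the fibers, and with it the relation
  `follows'.

  Some fiber of $\A$ is not the whole circle. If it is a single point, then
  so is every fiber. Otherwise the ends of one of its complementary arcs are
  two points of which one follows the other. As $G$ acts transitively, every
  point of $\A$ then follows some point and is followed by some point, and so
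  is isolated in its fiber. In both cases the fibers are finite.

  Fix $x\in\A$ and identify $G$ with $\A$ by $h\mapsto hx$. The fibers become
  the cosets of the subgroup $H$ which preserves the fiber of $x$. So $H$ is
  finite, and $\pi|_\A$ becomes the quotient map $G\to G/H$, which is a finite
  covering. The homeomorphism $f|_\A$ permutes the components of $\A$, and by
  \eqref{a2} it does so in a single cycle.
\end{proof}

\begin{rmk}
  The arguments with $G$ use no property of the rotation. Suppose it is
  replaced by any continuous map of a compact metric space $Z$, that
  $\pi(\A)=Z$, and that $f|_\A$ is not sensitive. Then $G$ still permutes the
  fibers transitively. So $\A$ is a continuous graph in the pinched and
  interval cases, and a finite covering of $Z$ in the circle case (unless
  $\A=Z\times\BT$). This includes the extension in \cite[Remark 3.6]{GJK}.
\end{rmk}

\section{Sensitivity on the full phase space}

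We begin with $M=\BT$ and fiber maps which are orientation preserving
homeomorphisms.\footnote{The assumption on orientation is implicit in
\cite[Proposition 4.1]{GJK}. It is needed, as the isometry
$(\theta,\xi)\mapsto(\theta+\om,-\xi)$ shows.} Choose a lift
$F(\theta,\xi)=(\theta+\om,F_\theta(\xi))$ to $\BR^2$. Then
$F_{\theta+1}=F_\theta+k$ for some integer $k$, and $f$ is homotopic to the
identity exactly when $k=0$. In that case $f$ is called
\emph{$\rho$-bounded} if there is a number $\rho$ for which
$|F^n_\theta(\xi)-\xi-n\rho|$ is bounded uniformly in $\theta$, $\xi$ and
$n$. This number is necessarily the fibered rotation number of \cite{H}. The
next statement contains Propositions 4.1 and 4.3 of \cite{GJK}.

\begin{prop}\label{prop:torus}
  Either $s(f)=\frac12$, which is the diameter of $\BT^2$, or $f$ is
  homotopic to the identity and $\rho$-bounded.
\end{prop}
\begin{proof}
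  Suppose that $s(f)<\frac12$. Then there is a horizontal segment
  $I\times\{\xi_0\}$, with $I$ an open interval, all of whose iterates have
  diameter less than $\frac12$. Working in the lift, put
  $u_n(\theta):=F^n_\theta(\xi_0)-\xi_0$, and write $\osc_J u$ for
  $\sup_J u-\inf_J u$. By the intermediate value theorem,
  $\osc_I u_n\leq\frac12$ for all $n$.

  Each $F^n_\theta$ is increasing and commutes with integer translations, so
  \begin{equation}\label{disp}
    |F^n_\theta(\xi)-\xi-u_n(\theta)|\ \leq\ 1
    \qquad\text{for all }\theta,\xi\in\BR\ .
  \end{equation}
  Applying this at the point $F^m(\theta,\xi_0)$ gives
  \begin{equation}\label{cocycle}
    |u_{m+n}(\theta)-u_m(\theta)-u_n(\theta+m\om)|\ \leq\ 1\ .
  \end{equation}
  Hence $\osc_{I+m\om}u_n\leq\frac12+\frac12+2=3$ for all $m,n\in\BN$. Since
  $u_n(\theta+1)=u_n(\theta)+nk$, the same bound holds on the intervals
  $I+m\om+j$ with $j\in\BZ$. A finite number $N$ of these cover $[0,1]$, so
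  \[
    \osc_{[0,1]}u_n\ \leq\ 3N\qquad\text{for all }n\ .
  \]
  In particular $|nk|\leq3N$ for all $n$, and $k=0$.

  The functions $u_n$ are therefore periodic, and by \eqref{cocycle} their
  means $a_n$ satisfy $|a_{m+n}-a_m-a_n|\leq1$. So $a_n+1$ is subadditive and
  $a_n-1$ is superadditive. It follows that $a_n/n$ has a limit $\rho$, and
  that $|a_n-n\rho|\leq1$. Together with \eqref{disp} this yields
  $|F^n_\theta(\xi)-\xi-n\rho|\leq3N+2$.
\end{proof}

\begin{rmk}
  Herman's cocycles with positive Lyapunov exponent and rationally
  independent rotation numbers are not $\rho$-bounded and have no periodic
  curves; see \cite[Section 4]{GJK} for these properties of the examples.
  They are thus sensitive on $\BT^2$ by Proposition~\ref{prop:torus}, and on
  their attractors by Propositions~\ref{prop:circle} and~\ref{prop:torus}.
\end{rmk}

Next let $M=[a,b]$ with $a<b$, and let the fiber maps be non-decreasing. An
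\emph{invariant graph} is a function $\varphi:\BT\to M$ with
$f_\theta(\varphi(\theta))=\varphi(\theta+\om)$ for all $\theta$. If $\varphi$
is upper semi-continuous, then
$L:=\{(\theta,\xi):\xi\leq\varphi(\theta)\}$ is compact and $f(L)\subseteq L$.
If moreover $\varphi$ is not continuous, there are $\theta_0$ and $\e>0$ with
\begin{equation}\label{jump}
  \liminf_{t\to\theta_0}\varphi(t)\ <\ \varphi(\theta_0)-\e\ .
\end{equation}
The following lemma implies \cite[Lemma 4.4]{GJK}, and the comparison point
$y$ is the one used there.

\begin{lemma}\label{lem:above}
  Let $\varphi$ be an upper semi-continuous invariant graph satisfying
  \eqref{jump}. If $x\notin L$ and the orbit closure of $x$ meets $L$, then
  there are points $y$ arbitrarily close to $x$ with $d(f^nx,f^ny)>\e$ for
  some $n$.
\end{lemma}
\begin{proof}
  Let $x=(\theta,\xi)$, and let $\delta>0$ be so small that the
  $\delta$-ball around $x$ misses $L$. By \eqref{jump}, the open set
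  \[
    W:=\{(t,\zeta):d(t,\theta_0)<\delta,\ \zeta<\varphi(\theta_0)-\e\}
  \]
  contains a whole fiber of $L$. The part of the orbit closure of $x$ lying
  in $L$ is nonempty, compact and forward invariant, so it meets every fiber.
  Hence $f^nx\in W$ for some $n$. The point $y:=(\theta_0-n\om,\xi)$ is then
  $\delta$-close to $x$ and lies above the graph. So the height of $f^ny$ is
  at least $\varphi(\theta_0)$, while that of $f^nx$ is less than
  $\varphi(\theta_0)-\e$.
\end{proof}

\begin{cor}[{\cite[Corollary 4.5]{GJK}}]\label{cor:global}
  Suppose that $\K:=\bigcap_n f^n(\BT\times[a,b])$ is pinched, and let
  $\varphi^+$ and $\varphi^-$ be its upper and lower bounding graphs. If each
  of them is either discontinuous or equal to the corresponding boundary of
  $\BT\times[a,b]$, then $f$ is sensitive on $\BT\times[a,b]$.
\end{cor}
\begin{proof}
  By compactness $f(\K)=\K$. So $\varphi^+$ and $\varphi^-$ are invariant
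  graphs, upper and lower semi-continuous respectively, and they agree along
  the dense orbit of a pinched fiber. Every nonempty open set therefore
  contains a point above $\varphi^+$ or below $\varphi^-$, and the graph in
  question must be discontinuous. As every orbit accumulates on $\K$,
  Lemma~\ref{lem:above} or its mirror image applies to this point, with an
  $\e$ that depends only on the graph.
\end{proof}

\section{A closing example}

Let $B>2$, and consider the three maps $f$, $f_+$ and $f_-$ of
$\BT\times\BR$ with fiber maps
\[
  \xi\mapsto B\cos(2\pi\theta)\tanh\xi
  \qquad\text{and}\qquad
  \xi\mapsto\pm B\,|\cos(2\pi\theta)|\tanh\xi\ ,
\]
respectively. The first is the example of \cite{GOPY}. For $f_+$ on
$\BT\times[0,C]$ with $C\geq B$, the upper bounding graph $\varphi$ of the
global attractor does not depend on $C$, and Keller \cite{K} proved that it
is positive Lebesgue almost everywhere. It vanishes on the dense set
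$\{\frac14+n\om:n\geq1\}$, so it is discontinuous. The graphs $\pm\varphi$
carry a probability measure $\nu$ which projects to Lebesgue measure and
gives the two signs equal weight. This measure is invariant under all three
maps.

\medskip\noindent
\textit{The original map.} The ergodic components of $\nu$ under $f$ are not
carried by the line $\xi=0$. Let $\A$ be the support of any ergodic measure
with this property. Its fibers over $\frac14+n\om$, $n\geq1$, lie on that
line. So $\A$ is pinched and is not a continuous graph, and $f|_\A$ is
sensitive by Corollary~\ref{cor:pinched}. Further, $f_+$ is sensitive on
$\BT\times[0,C]$ by Corollary~\ref{cor:global}, with a constant independent
of $C$. The map $(\theta,\xi)\mapsto(\theta,|\xi|)$ onto $\BT\times[0,\infty)$
is open, does not increase distances, and semi-conjugates $f$ to $f_+$. Hence
$f$ is sensitive on $\BT\times\BR$.

\medskip\noindent
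\textit{The constant $1/2$.} The system $(f_-,\nu)$ is a factor of the
ergodic rotation $(\theta,\sigma)\mapsto(\theta+\om,-\sigma)$ of
$\BT\times\{\pm1\}$. So the support $\A$ of $\nu$ satisfies
\eqref{a1}\,--\,\eqref{a3} for $f_-$. It is pinched and symmetric about
$\xi=0$, so its greatest height is $\Delta/2>0$. Take a nonempty relatively
open set $U\subseteq\A\cap\{\xi>0\}$ of diameter at most $\Delta/2$. Each
iterate of $U$ lies in $\BT\times[0,\Delta/2]$ or in $\BT\times[-\Delta/2,0]$,
and its projection to the base is a translate of $\pi(U)$. All these iterates
therefore have diameter at most $\Delta/2$. Thus $s(f_-|_\A)=\Delta/2$, and
the lower bound in Proposition~\ref{prop:pinched} is attained.

\end{document}
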